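\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Existence of stratifications]{The existence of a stratification on a vector bundle in characteristic $p>0$ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a smooth projective surface over $\bar\F_p$ on which no algorithm decides whether a stable bundle of rank $3$ carries an action of the ring of differential operators. In a one-parameter family, the bundles which do can be singled out by any recursively enumerable condition on the order of the parameter, although all of them do over every larger algebraically closed field. The proof identifies stratifications with the backward orbits of an arbitrary rational map.
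\end{abstract}
\maketitle

\section{Introduction}

Over the complex numbers, recognizing which vector bundles on a smooth projective variety $X$ carry an integrable connection is a problem of finite type. The connections on a bundle $E$, if there are any, form a finite dimensional affine space, in which integrability is given by quadratic equations. So the existence of an integrable connection is a constructible condition in families, is unaffected by extensions of algebraically closed fields, and can be decided by elimination. On curves there is Weil's explicit criterion \cite{W}. In every dimension, bundles with integrable connection have quasi-projective moduli, by Simpson \cite{Si}.

Suppose now that $X$ is smooth and projective over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be the absolute Frobenius. The role of an integrable connection is played by an action of the full ring of differential operators. By a theorem of Katz \cite[Theorem~1.3]{G}, a bundle with such an action is the same as a \emph{stratified bundle}: a sequence $(E_n)_{n\ge0}$ of bundles with isomorphisms $F^*E_{n+1}\cong E_n$. We say that $E$ \emph{admits a stratification} if $E\cong E_0$ for such a sequence.

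Esnault and Mehta \cite{EM}, proving a conjecture of Gieseker, showed that if $X$ is simply connected then only trivial bundles admit a stratification. Their theorem has since been extended to certain open varieties \cite{ES}, to normal varieties \cite{LZ} and to surjective morphisms \cite{SZ}, \cite{L2}. The central object of \cite{EM} is the locus $M^s$, in the moduli scheme $M$ of stable sheaves, of those $\mu$-stable bundles which admit a stratification. The proof works with Zariski closures of parts of $M^s$ and leaves the nature of this set open. In \cite[4.2]{EM} it is suggested that stratified bundles may have quasi-projective moduli, as in Simpson's theory.

We show that each of the three properties recalled above over the complex numbers fails in characteristic $p$.

\begin{thm}\label{main}
Let $k=\bar\F_p$ and let $W$ be a recursively enumerable set of positive integers. There are a smooth connected projective surface $X$ over $k$ and a vector bundle of rank $3$ on $X\times\G_m$ whose fibres $E_\theta$, $\theta\in k^\times$, are $\mu$-stable, have numerically trivial Chern classes, and have the following properties.
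\begin{itemize}
\item[i)] $E_\theta$ admits a stratification if and only if the order of $\theta$ in $k^\times$ belongs to $W$.
\item[ii)] $E_\theta\otimes_kK$ admits a stratification for every algebraically closed field $K\supsetneq k$.
\end{itemize}
\end{thm}

In particular, the existence of a stratification is undecidable on a fixed surface, and $M^s$ is not the image of any scheme of finite type (see Corollary~\ref{cor}). The theorem rests on the following exact description of all the stratifications of certain bundles. For $x\in K^m$ we write $x^q$ for the point obtained by raising the coordinates to the $q$-th power.

\begin{thm}\label{real}
Let $k$ be algebraically closed of characteristic $p>0$, let $U\subset\A^m_k$ be the locus where a nonzero polynomial $P$ does not vanish, and let $\varphi:U\to\A^m_k$ be a morphism. For every large enough $q=p^e$ there are a smooth connected projective surface $X$ over $k$ and a vector bundle of rank $3$ on $X\times\A^m$, with fibres $E_x$, such that the following holds over every algebraically closed field $K\supset k$.
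\begin{itemize}
\item[i)] The $E_x$, $x\in K^m$, are $\mu$-stable, have numerically trivial Chern classes, and are pairwise nonisomorphic.
\item[ii)] If $x^q\in U$, then $F^{e*}E_x\cong E_{\varphi(x^q)}$. Otherwise $F^{e*}E_x$ is not $\mu$-semistable.
\item[iii)] The isomorphism classes of stratified bundles on $X_K$ with underlying bundle $E_x$ correspond bijectively to the sequences $x=x_0,x_1,x_2,\ldots$ in $K^m$ with $x_{n+1}^q\in U$ and $\varphi(x_{n+1}^q)=x_n$ for all $n\ge0$.
\end{itemize}
\end{thm}

Let us explain the idea. The pullback by Frobenius on the moduli of bundles is in general hard to compute. It becomes explicit for equivariant bundles on a Galois cover of $\PP^1$ which differ from the trivial bundle only by poles of very small fractional order. Such a bundle is described by one matrix at each of finitely many points, and a power of Frobenius acts on these matrices through a Hecke transformation, which we can choose freely. Two kinds of Hecke transformations suffice to add, multiply, divide and erase, hence to compute $\varphi$. This is done in section~2.

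Part iii) requires more, since we have to exclude every stratification which leaves the family. A bundle on a curve has too many Frobenius descents for that. In section~3 we therefore pass to a surface, by Serre's quotient construction. The theorem of Esnault and Mehta then forces every stratified bundle to come from an equivariant one on the curve. The inertia groups force its terms to have the same local shape as the first one. Finally, the Hecke transformations are arranged so that they can be traced backwards.

In section~4 we encode Diophantine equations in the existence of an infinite backward orbit. The difficulty is that the set $U$ imposes only inequations, which a general choice of preimages tends to satisfy. Over $\bar\F_p$, however, every geometric progression returns to $1$. We use this return as a deadline before which prescribed coincidences must occur. A transcendental parameter removes the deadline, which explains Theorem~\ref{main}~ii).

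The closest earlier examples known to us are Laszlo's family of bundles fixed by the square of Frobenius in characteristic $2$ \cite{La}, and its sequel \cite{Y}. The description of equivariant bundles by local data goes back to Weil \cite{W} and, in the tame case, was developed by Seshadri \cite{Ses}. We produce the cover by Lang's theorem, as Lange and Stuhler do \cite{LS}. The source of undecidability is the theorem of Davis, Putnam, Robinson and Matiyasevich, and obtaining multiplication from the least common multiple of two coprime numbers is an idea of J.~Robinson \cite{R}. Bell \cite{B} has recently deduced from Hilbert's tenth problem that, in characteristic $0$, one cannot decide whether the forward orbit of a subvariety meets another subvariety. Our method does not reach curves or rank $2$, and it gives undecidability only over $\bar\F_p$. These limits are discussed in section~5.

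\section{Computing with Hecke transformations on the projective line}

In this section and the next, $k$ is algebraically closed of characteristic $p>0$, and $K$ is an arbitrary algebraically closed field containing $k$. No choice that we make depends on $K$. Let $z$ be the coordinate of $\PP^1$, let $Q$ be a power of $p$, let $T\subset\F_Q\subset\PP^1$ be a subset, and let $o\in T$. We write $e_{ij}(a)\in\SL_3$ for the elementary matrix with entry $a$ in position $(i,j)$, $i\ne j$.

\begin{defn}
A \emph{framing} is a family $\gamma=(\gamma_t)_{t\in T}$ in $\GL_3(K)$ with $\gamma_o=1$. A \emph{move} is a family $h=(h_t)_{t\in T}$ in $\GL_3(k(z))$ with $\sum_t\ord_t\det h_t=0$. We let $c(h)$ be the least integer $\ge1$ which bounds, for all $t$, the order of the pole at $t$ of the entries of $h_t$ and $h_t^{-1}$.

Let $B(\gamma,h)\subset K(z)^3$ be the bundle of degree $0$ on $\PP^1_K$ which equals $\sO^3$ outside $T$ and has stalk $\gamma_th_t^{-1}\sO_t^3$ at $t\in T$. Suppose it is trivial. Then there is a unique $\tau\in\GL_3(K(z))$ which maps it isomorphically onto $\sO^3$ and for which the matrices
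$$\gamma'_t=(\tau\gamma_th_t^{-1})(t)$$
satisfy $\gamma'_o=1$. We put $h*\gamma=\gamma'$. If $B(\gamma,h)$ is not trivial, $h*\gamma$ is undefined.
\end{defn}

Multiplying the $\gamma_t$, $t\ne o$, by scalars multiplies the $\gamma'_t$ by the same scalars. The next lemma allows us to compose moves.

\begin{lem}\label{comp}
Let $h,h'$ be moves and let $R>2c(h')|T|$ be a power of $Q$. Put $h''_t(z)=h'_t(z)\,h_t(z^R)$. Then $h''$ is a move and $h''*\gamma=h'*(h*\gamma)$, each side being defined exactly when the other is.
\end{lem}

\begin{proof}
Let $c=c(h')$, and let $\psi:\PP^1\to\PP^1$ be the map $z\mapsto z^R$. For $t\in T$ one has $z^R-t=(z-t)^R$. So $h''$ is a move, and $B(\gamma,h'')$ contains $\psi^*B(\gamma,h)(-cT)$. If $B(\gamma,h)$ is not trivial, it contains $\sO(1)$. Then $B(\gamma,h'')$ contains $\sO(R-c|T|)$ and is not trivial either. If $h*\gamma=\gamma'$, with $\tau$ as in the definition, then near $t$
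$$\tau(z^R)\,\gamma_t\,(h''_t)^{-1}=\big(\gamma'_t+O((z-t)^R)\big)(h'_t)^{-1}=\gamma'_t\,(h'_t)^{-1}\big(1+O((z-t)^{R-2c})\big).$$
Thus $\tau(z^R)$ identifies $B(\gamma,h'')$ with $B(\gamma',h')$, and respects the given bases of the fibres at the points of $T$.
\end{proof}

Let $U^+\subset\SL_3$ be the group of matrices $e_{12}(a)e_{13}(b)$, let $U^-$ be its transpose, and let $L=\GL_1\times\GL_2$ be the block diagonal group. An invertible matrix lies in $U^-LU^+$ if and only if its $(1,1)$ entry is nonzero, and the decomposition is then unique. Fix two distinct points $t_+,t_-\in T\setminus\{o\}$ and write $\gamma_\pm=\gamma_{t_\pm}$.

\begin{lem}\label{elem}
\begin{itemize}
\item[i)] Let $t\in T$, $t'\in T\setminus\{t,o\}$, $a\in k$ and $i\ne j$. There is an everywhere defined move which replaces $\gamma_{t'}$ by $\gamma_te_{ij}(a)\gamma_t^{-1}\gamma_{t'}$ and changes nothing else.
\item[ii)] There is a move, the \emph{Gauss move}, which is defined exactly when $\gamma_-^{-1}\gamma_+=u^-lu^+\in U^-LU^+$. It replaces $\gamma_+$ by $\gamma_+(u^+)^{-1}$ and $\gamma_-$ by $\gamma_-u^-$, and changes nothing else.
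\end{itemize}
\end{lem}

\begin{proof}
i) Choose a nonconstant polynomial $f$ in $1/(z-t)$ which has the value $a$ at $t'$ and vanishes on $T\setminus\{t,t'\}$. Take $h_t=e_{ij}(f)$ and let the other components of $h$ be $1$. Then $\tau=\gamma_th_t\gamma_t^{-1}$ gives the assertion.

ii) The function $r=\big((z-t_+)/(z-t_-)\big)^{Q-1}$ has the value $1$ on $T\setminus\{t_+,t_-\}$. Take $h_{t_\pm}=d={\rm diag}(r,1,1)$ and let the other components be $1$. Suppose $\gamma_-^{-1}\gamma_+=u^-lu^+$. Put $\delta=\gamma_-u^-$ and $\tau=\delta d\delta^{-1}$. Then
$$\tau\gamma_+d^{-1}=\delta\,l\,(du^+d^{-1}),\qquad \tau\gamma_-d^{-1}=\delta\,(d(u^-)^{-1}d^{-1}).$$
The factors in parentheses are regular with value $1$ at $t_+$ and $t_-$ respectively, and $\tau$ has the value $1$ at the other points of $T$. This gives the stated effect. If instead the $(1,1)$ entry of $\gamma_-^{-1}\gamma_+$ vanishes, the first column $v$ of $\gamma_+$ is a combination of the last two columns of $\gamma_-$. Then $B(\gamma,h)$ contains $\sO(t_+)\cdot v$, so it is not trivial.
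\end{proof}

We will use two consequences of ii). The Gauss move never changes the cosets $\gamma_+U^+$ and $\gamma_-U^-$. If $\gamma_+\in U^+$ and $\gamma_-\in U^-$, it is defined and replaces both by $1$.

From now on $T=\{o,t_+,t_-,t_1,\ldots,t_s\}$, and $Q\ge s+3$. If $\gamma_t\in U^+$, we call its $(1,2)$ entry the \emph{content} of $t$ and denote it by $\alpha_t$.

\begin{lem}\label{word}
Let $t'\ne o$, let $J\subset T\setminus\{o,t'\}$, let $A\in k[\alpha_t\,;\,t\in J]$ and $i\neq j$. There is an everywhere defined move which changes only $\gamma_{t'}$, and which replaces it by $e_{ij}(A)\gamma_{t'}$ whenever $\gamma_t\in U^+$ for all $t\in J$.
\end{lem}

\begin{proof}
By Lemma~\ref{comp}, the set of matrices in $\SL_3(k[\alpha_t\,;\,t\in J])$ by which $\gamma_{t'}$ can be multiplied in this way is closed under products. By Lemma~\ref{elem}~i) with $t=o$ it contains $\SL_3(k)$. For $t\in J$ it contains
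$$\gamma_te_{23}(\pm1)\gamma_t^{-1}=e_{13}(\pm\alpha_t)\,e_{23}(\pm1).$$
So it contains the group generated by $\SL_3(k)$ and the $e_{13}(\alpha_t)$. Conjugation by monomial matrices gives all $e_{ij}(a\alpha_t)$ with $a\in k$. We conclude with the identity $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ for distinct $i,j,l$.
\end{proof}

\begin{defn}\label{computes}
A framing is \emph{admissible} if $\gamma_+\in U^+$, $\gamma_-\in U^-$ and $\gamma_{t_i}=e_{12}(x_i)$ for some $x=(x_1,\ldots,x_s)\in K^s$, which we call its \emph{state}. It is \emph{clean} if moreover $\gamma_+=\gamma_-=1$. Let $D\subset\A^s$ be open. A move $h$ \emph{computes} a morphism $f:D\to\A^s$ if the following two conditions hold.
\begin{itemize}
\item[a)] If $\gamma$ is admissible with state $x$, then $h*\gamma$ is defined exactly when $x\in D$, and it is then the clean framing with state $f(x)$.
\item[b)] If $\gamma$ is any framing such that $h*\gamma$ is defined and admissible, then $\gamma$ is admissible.
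\end{itemize}
\end{defn}

Condition b) is the one which will control Frobenius descents. If two moves compute $f$ and $f'$, their composite computes $f'\circ f$ on $f^{-1}(D')$, where $D'$ is the domain of $f'$.

\begin{prop}\label{prog}
Let $\varphi:U\to\A^m$ be as in Theorem~\ref{real} and let $s=2m+1$. There is a move which computes
$$U\times\A^{m+1}\to\A^m\times\A^{m+1},\qquad (x,y)\mapsto(\varphi(x),0).$$
\end{prop}

\begin{proof}
We first construct moves for three instructions. In the first and the third, $A$ is a polynomial in the $x_i$ with $i\ne j$. All multiplications below are on the left and are supplied by Lemma~\ref{word}.

1) \emph{Add $A$ to $x_j$.} Apply the Gauss move, then multiply $\gamma_{t_j}$ by $e_{12}(A)$.

2) \emph{Set $x_j$ to $0$.} Apply the Gauss move, multiply $\gamma_+$ by $e_{12}(x_j)$, multiply $\gamma_{t_j}$ by $e_{12}(-\alpha_{t_+})$, and apply the Gauss move again.

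In both cases a) is immediate. Condition b) holds for each step separately. For the Gauss move this is the invariance of the cosets. For a multiplication, the matrices whose contents are read are unchanged, so they lie in $U^+$ if the result is admissible. The step is then the multiplication of one matrix, other than $\gamma_-$, by an element of $e_{12}(K)$.

3) \emph{Add $1/A$ to $x_j$, on the locus $A\ne0$.} Put $w_+=e_{21}(1-A)$ and $w_-=e_{12}(1)$. Perform the following six steps: the Gauss move; multiplication of $\gamma_\pm$ by $w_\pm$; the Gauss move; multiplication of $\gamma_\pm$ by $w_\pm^{-1}$; multiplication of $\gamma_{t_j}$ by $e_{12}(\alpha_{t_+})$; the Gauss move.

Start from an admissible framing. After two steps $\gamma_\pm=w_\pm$. The first row of $w_-^{-1}w_+$ is $(A,-1,0)$. So the third step is defined exactly when $A\ne0$, and then $u^+=e_{12}(-1/A)$. After the fourth step $\gamma_+=e_{12}(1/A)$ and $\gamma_-\in U^-$, and a) follows. For b), suppose that the result is admissible. As in 1) and 2), the framing after the fourth step is admissible. The first four steps do not change the $\gamma_{t_i}$. Hence $\gamma_\pm\in w_\pm U^\pm$ after the third step, and therefore after the second. So $\gamma_\pm\in U^\pm$ after the first step, and therefore at the start.

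Replacing $P$ by a power, write $\varphi=(P_1/P,\ldots,P_m/P)$, and write $y=(y_0,\ldots,y_m)$. The required move is the following composite. Set all $y_i$ to $0$. Add $1/P(x)$ to $y_0$. Add $y_0P_i(x)$ to $y_i$ for $1\le i\le m$. Set all $x_i$ to $0$. Add $y_i$ to $x_i$ for $1\le i\le m$. Set all $y_i$ to $0$.
\end{proof}

To obtain stable bundles we need one more property. Let $\rho$ be one of the representations $K^3$, $\Lambda^2K^3$, ${\rm End}(K^3)$ of $\GL_3$. The first two have no nonzero $\SL_3$-invariant vectors, and the invariants of the third are the scalars. Call $h$ \emph{rigid} if, for these $\rho$ and all $t\in T$, the vector $\rho(h_t)v$ has a pole at $t$ whenever the constant vector $v$ is not $\SL_3$-invariant.

\begin{lem}\label{rigid}
For every move there is a rigid move with the same effect on framings.
\end{lem}

\begin{proof}
The move of Lemma~\ref{elem}~i) with $a=0$ acts as the identity. Performing it before $h$ replaces $h_t$ by $h_t\,e_{ij}(f(z^R))$, with $R>2c(h)$, and leaves the other components of $h$ as they are. The vector $\rho(e_{ij}(f(z^R)))v$ is a polynomial in $f(z^R)$. If $v$ is fixed by $e_{ij}(K)$, it is equal to $v$. If not, it has a pole of order at least $R$ at $t$. The pole of $\rho(h_t)^{-1}$ has order at most $2c(h)$, so a pole remains after applying $\rho(h_t)$. Thus the set of those $v$ for which $\rho(h_t)v$ is regular at $t$ is replaced by its intersection with the invariants of $e_{ij}(K)$. It suffices to repeat this for all $t$ and all $i\ne j$.
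\end{proof}

\section{From framings to stratified bundles}

Let $h$ be a rigid move which computes the map of Proposition~\ref{prog}. Let $q=p^e$ be so large that
$$\epsilon:=c(h)/(q-1)\quad\text{satisfies}\quad2\epsilon|T|<1.$$
For a matrix $g$, let $g^{(q)}$ be the matrix of the $q$-th powers of its entries. By Lang's theorem \cite{Lang}, the map $g\mapsto g\,(g^{(q)})^{-1}$ is an \'etale $\GL_3(\F_q)$-torsor over $\GL_3$. So there are invertible matrices $g_t$ over a separable closure of $k(z)$ with
\begin{equation}\label{lang}
g_t^{(q)}=h_t^{-1}g_t,
\end{equation}
and they are unique up to right multiplication by $\GL_3(\F_q)$. Their entries generate a finite Galois extension of $k(z)$. Let $G$ be its group and $S\to\PP^1$ the corresponding cover of smooth projective curves. Equivariant will always mean $G$-equivariant.

For a point $y\in S$ above $t\in T$, normalize the valuation $v_y$ by $v_y(z-t)=1$. For a matrix or a vector $a$, let $\|a\|_y$ be the maximum of $-v_y$ on its entries. From \eqref{lang} we get $q\|g_t\|_y\le c(h)+\|g_t\|_y$, and likewise for the inverse. Thus
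\begin{equation}\label{small}
\|g_t\|_y\le\epsilon,\qquad\|g_t^{-1}\|_y\le\epsilon.
\end{equation}
We divide degrees on $S$ by $|G|$, so that pullback from $\PP^1$ preserves them.

Let $B$ be a bundle of rank $3$ on $\PP^1_K$, and for each $t\in T$ let $b_t$ be a basis, written as a row, of the completed stalk of $B$ at $t$. Let $E(B,b)$ be the bundle on $S_K$ which is the pullback of $B$ away from $T$, and whose completed stalk at each $y$ above $t$ has the basis $b_tg_t$. It is equivariant, because $G$ acts on $g_t$ by right multiplication with constant matrices. It has the same degree as $B$, because
$$\sum_tv_y(\det g_t)=-\frac1{q-1}\sum_t\ord_t\det h_t=0,$$
where one $y$ is chosen above each $t$. For a framing $\gamma$ we put $E(\gamma)=E(\sO^3,\gamma)$. Its stalk at $y$ is $\gamma_tg_t\sO_y^3$.

\begin{lem}\label{dich}
Suppose that $\deg B=0$.
\begin{itemize}
\item[i)] If $B$ is not trivial, $E(B,b)$ has an invariant subsheaf of positive degree.
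\item[ii)] If $B$ is trivial, identify it with $\sO^3$ so that $b_o(o)=1$, and put $\gamma_t=b_t(t)$. Then $E(B,b)=E(\gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
In case i), $B$ contains $\sO(1)$. By \eqref{small}, the corresponding line subbundle of $E(B,b)$ has degree at least $1-\epsilon|T|>0$. In case ii), write $b_t=\gamma_t(1+(z-t)n)$ with $n$ regular. Then
$$b_tg_t=\gamma_tg_t\big(1+(z-t)g_t^{-1}ng_t\big),$$
and the last factor is regular with value $1$ at $y$, since $2\epsilon<1$.
\end{proof}

\begin{prop}\label{bundles}
Let $\gamma,\gamma'$ be framings.
\begin{itemize}
\item[i)] Every invariant subbundle of $E(\gamma)$ of rank $1$ or $2$ has negative degree.
\item[ii)] $E(\gamma)$ and $E(\gamma')$ are equivariantly isomorphic if and only if $\gamma'_t\in K^\times\gamma_t$ for all $t$.
\item[iii)] If $h*\gamma^{(q)}$ is defined, then $F^{e*}E(\gamma)\cong E(h*\gamma^{(q)})$ equivariantly. Otherwise $F^{e*}E(\gamma)$ has an invariant subsheaf of positive degree.
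\end{itemize}
\end{prop}

\begin{proof}
Let $\rho$ be one of the three representations of section~2, and let $v$ be a constant vector which is not $\SL_3$-invariant. We claim that
\begin{equation}\label{pole}
\|\rho(g_t^{-1})v\|_y>0.
\end{equation}
If not, take $q$-th powers. By \eqref{lang}, the vector $\rho(g_t^{-1}h_t)v^{(q)}$ is regular at $y$, so $\|\rho(h_t)v^{(q)}\|_y\le2\epsilon<1$. This number is an integer, so $\rho(h_t)v^{(q)}$ is regular at $t$. That contradicts the rigidity of $h$.

i) By Galois descent, the generic fibre of an invariant subbundle of rank $j$ comes from a subbundle $V\subset\sO^3$ on $\PP^1_K$. Let $v_t$ generate $\det V\subset\Lambda^j\sO^3$ at $t$. The degree of our subbundle is
$$\deg V-\sum_t\|\Lambda^j(g_t^{-1}\gamma_t^{-1})v_t\|_y .$$
By \eqref{small} each term of the sum is at least $-2\epsilon$. So the degree is negative if $\deg V\le-1$. If $\deg V=0$, we can take the $v_t$ constant, and each term is positive by \eqref{pole}.

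ii) An equivariant isomorphism $E(\gamma)\to E(\gamma')$ is given by a matrix $a\in\GL_3(K(z))$ which is regular outside $T$. At $t\in T$ its pole has order at most $2\epsilon<1$, so $a$ is constant. Put $n_t=(\gamma'_t)^{-1}a\gamma_t$. As $g_t^{-1}n_tg_t$ is regular at $y$, the matrix $n_t$ is scalar by \eqref{pole}. Taking $t=o$ shows that $a$ is scalar, whence $\gamma'_t\in K^\times\gamma_t$. The converse is clear.

iii) The stalk of $F^{e*}E(\gamma)$ at $y$ has the basis $(\gamma_tg_t)^{(q)}=\gamma_t^{(q)}h_t^{-1}g_t$. So this bundle is $E(B,b)$ for $B=B(\gamma^{(q)},h)$ and $b_t=\gamma_t^{(q)}h_t^{-1}$. Apply Lemma~\ref{dich}.
\end{proof}

The next proposition says that an equivariant stratification cannot leave the family of the $E(\gamma)$.

\begin{prop}\label{descent}
Let $(E_n)_{n\ge0}$ be an equivariant stratified bundle on $S_K$ such that $E_0\cong E(\gamma)$ equivariantly. Then $E_e\cong E(\gamma')$ equivariantly, for a framing $\gamma'$ with $h*(\gamma')^{(q)}=\gamma$.
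\end{prop}

\begin{proof}
Let $y\in S(K)$ and let $I\subset G$ be its stabilizer. We recall why the completed stalk $\hat E_{n,y}$ is canonically trivial. The natural map of fibres $E_{n+j}(y)\to E_n(y)$ is a $p^j$-linear bijection. Given $v\in E_n(y)$, lift its preimage to $\hat E_{n+j,y}$ and map the lift to $\hat E_{n,y}$. The result is well defined modulo $\mathfrak m_y^{p^j}$, and these classes are compatible as $j$ varies. In the limit we obtain a $K$-linear section $E_n(y)\to\hat E_{n,y}$, which commutes with $I$. Hence
$$\hat E_{n,y}\cong\hat\sO_y\otimes_KE_n(y)$$
compatibly with the actions of $I$.

The stalk of $E(\gamma)$ at $y$ has a distinguished basis: $\gamma_tg_t$ if $y$ lies above $t\in T$, and the standard basis otherwise. Its $\F_q$-span $V$ is stable under $I$, and $E_0(y)\cong K\otimes_{\F_q}V$. Now $E_e(y)\to E_0(y)$ is a $q$-linear bijection commuting with $I$, and so is the self-map $a\otimes v\mapsto a^q\otimes v$ of $K\otimes_{\F_q}V$. Therefore $E_e(y)\cong K\otimes_{\F_q}V$ as a $K$-linear representation of $I$. We conclude that $\hat E_{e,y}$ has a basis $\beta_y$ on which $I$ acts by the same constant matrices as on the distinguished basis of $E(\gamma)$.

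If $y$ does not lie above $T$, then $\beta_y$ is invariant. So over $\PP^1\setminus T$ the bundle $E_e$ is the pullback of its sheaf of invariants $B^\circ$. For $t\in T$, choose $y$ above $t$ and put $b_t=\beta_yg_t^{-1}$. This row is $I$-invariant, so it is a basis of $B^\circ\otimes K((z-t))$. Extend $B^\circ$ to a bundle $B$ on $\PP^1_K$ by declaring $b_t$ to be a basis of the completed stalk at $t$. Then $E_e$ and $E(B,b)$ agree away from $T$ and at the chosen points. By equivariance they are equal. In particular $\deg B=\deg E_e=0$.

An invariant subsheaf of $E_e$ of positive degree would give one of $E_0$, against Proposition~\ref{bundles}~i). So $E_e\cong E(\gamma')$ for some framing $\gamma'$, by Lemma~\ref{dich}. By Proposition~\ref{bundles}, $h*(\gamma')^{(q)}$ is defined and differs from $\gamma$ by scalars. Rescaling the $\gamma'_t$ does not change $E(\gamma')$ and makes the two framings equal.
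\end{proof}

We now construct the surface. By Serre \cite[Proposition~15]{Se}, there is a smooth complete intersection surface $Z$, in the projective space of a linear representation of $G$, on which $G$ acts freely. The quotient $Y=(S\times Z)/G$ is a smooth projective threefold. Let $\sO_S(1)$ be the pullback of $\sO_{\PP^1}(1)$. The bundle $\sO_S(1)\boxtimes\sO_Z(1)$ descends to an ample bundle $H$ on $Y$.

By Langer's restriction theorem \cite[Theorem~5.2]{L}, a $\mu$-stable bundle on $Y_K$ remains $\mu$-stable on every smooth divisor in $|aH|$, for all sufficiently divisible $a$ above a bound which depends only on $(Y,H)$, the rank and the discriminant. Choose such an $a$ for rank $3$ and discriminant $0$, with $aH$ very ample, and let $X\in|aH|$ be smooth. Let $\tilde X\subset S\times Z$ be its preimage and let $\pr$ denote the projections to $S$. For an equivariant bundle $E$ on $S_K$, the bundle $\pr^*E$ descends to $Y_K$. We write $\Psi(E)$ for its restriction to $X_K$.

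\begin{lem}\label{surface}
\begin{itemize}
\item[i)] The functor $\Psi$ is fully faithful and commutes with $F^*$.
\item[ii)] Every stratified bundle on $X_K$ is the image under $\Psi$ of an equivariant stratified bundle on $S_K$.
\item[iii)] For every framing $\gamma$, the bundle $\Psi(E(\gamma))$ is $\mu$-stable and has numerically trivial Chern classes.
\end{itemize}
\end{lem}

\begin{proof}
i) As $Z$ is a complete intersection surface, $H^0$ and $H^1$ of $\sO_Z(-a)$ vanish. The exact sequence of the divisor $\tilde X$ then gives $\pr_*\sO_{\tilde X}=\sO_S$. Full faithfulness follows from the projection formula. The second assertion is clear.

ii) Restriction of stratified bundles to a smooth ample divisor of dimension at least $2$ is an equivalence (\cite[\S3]{G}, \cite[4.1]{EM}). So a stratified bundle on $X_K$ extends to $Y_K$, and gives an equivariant stratified bundle $(\tilde E_n)$ on $(S\times Z)_K$. The surface $Z_K$ is simply connected. By \cite[Theorem~1.1]{EM}, each $\tilde E_n$ is therefore trivial on all closed fibres of $\pr$. By cohomology and base change, $E_n=\pr_*\tilde E_n$ is locally free and $\pr^*E_n=\tilde E_n$. The action of $G$ and the isomorphisms $F^*\tilde E_{n+1}\cong\tilde E_n$ descend, since $\pr^*$ is fully faithful.

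iii) The assertion on Chern classes holds because $E=E(\gamma)$ is a bundle of degree $0$ on a curve. By the choice of $a$, it is enough to prove stability on $Y_K$. Let $N\subset\pr^*E$ be an invariant saturated subsheaf of rank $1$ or $2$ on $(S\times Z)_K$. The square of the polarization is numerically a positive combination of a general curve $S\times\{{\rm pt}\}$ and of a general hyperplane section of a general fibre $\{y\}\times Z$. The bundle $E$ is semistable by Proposition~\ref{bundles}~i), as its Harder--Narasimhan filtration is invariant. So $N$ has degree $\le0$ on both curves. Suppose that the degree on the second is $0$. The Pl\"ucker coordinates of $N$ on $\{y\}\times Z$ are then sections of a line bundle of degree $0$, so they are proportional. Thus $N$ is the pullback of an invariant subbundle of $E$, and has negative degree on the first curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
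For $x\in K^m$, let $\gamma(x)$ be the clean framing with state $(x,0)$, and put $E_x=\Psi(E(\gamma(x)))$. The construction makes sense for the universal point $x$ and gives a bundle on $X\times\A^m$. One has $\gamma(x)^{(q)}=\gamma(x^q)$. So i) and ii) follow from Proposition~\ref{bundles}, Lemma~\ref{surface} and Definition~\ref{computes}~a).

Consider a stratified bundle on $X_K$ with underlying bundle $E_x$. By Lemma~\ref{surface} it comes from an equivariant stratified bundle $(E_n)$ with $E_0\cong E(\gamma(x))$. By Proposition~\ref{descent} and induction, there are framings $\gamma^0=\gamma(x),\gamma^1,\gamma^2,\ldots$ with
$$E_{ne}\cong E(\gamma^n),\qquad h*(\gamma^{n+1})^{(q)}=\gamma^n.$$
They are all admissible by Definition~\ref{computes}~b). By a), it follows that $\gamma^n=\gamma(x_n)$ for a sequence $(x_n)$ as in iii). By i), this sequence depends only on the stratified bundle. It determines the isomorphism classes of all the terms, hence the stratified bundle itself \cite[Proposition~1.7]{G}. Conversely, every such sequence defines a stratified bundle by ii).
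\end{proof}

\section{Proof of the main theorem and of its corollary}

Let $K$ be an algebraically closed field of characteristic $p$, and fix an odd prime $\ell\ne p$. For $s,b\in K^\times$ put
$$\lambda(s,b)=\inf\{n\ge1\ ;\ s^n=b\}\in\{1,2,\ldots\}\cup\{\infty\}.$$
Thus $\lambda(s,1)$ is the order of $s$.

\begin{defn}
A \emph{system} in the unknowns $a_1,\ldots,a_r$ consists of a finite set $I$, of Laurent monomials $s_i,b_i$ $(i\in I)$ in $\theta,a_1,\ldots,a_r$, and of a subset $\Lambda\subset I\times I$. It is \emph{solvable over $K$ at} $\theta\in K^\times$ if there are $a_1,\ldots,a_r\in K\setminus\{0,1\}$ such that
$$\lambda(s_i,b_i)\le\lambda(s_j,b_j)\quad\text{for all }(i,j)\in\Lambda.$$
\end{defn}

A \emph{backward orbit} of a point $x$ under $\varphi:U\to\A^m$ is an infinite sequence $x=x(0),x(1),\ldots$ with $x(n)\in U$ and $\varphi(x(n))=x(n-1)$ for $n\ge1$.

\begin{prop}\label{race}
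For every system there are $P$ and $\varphi:U\to\A^m$ as in Theorem~\ref{real}, and a morphism $\G_m\to\A^m$, $\theta\mapsto x_\theta$, all defined over $\F_p$, with the following property. For every $K$ and $\theta\in K^\times$, the point $x_\theta$ has a backward orbit in $K^m$ if and only if the system is solvable over $K$ at $\theta$.
\end{prop}

\begin{proof}
Take the coordinates $\theta,\xi,w,w_0,\ldots,w_r$ and $u_i,v_i$ for $i\in I$. Put $a_\nu=w_\nu/w$ for $0\le\nu\le r$, so that $s_i$ and $b_i$ become rational functions. Let $U$ be the principal open set defined by
$$\theta\,w\,w_0\cdots w_r\ne0,\qquad w_\nu\ne w\quad(1\le\nu\le r),$$
and
\begin{equation}\label{deadline}
u_j-b_j+v_i\ne0\qquad\text{for all }(i,j)\in\Lambda.
\end{equation}
We define $\varphi$ by the following formulas, in which a bar denotes a coordinate of the image:
\begin{gather*}
\bar\theta=\theta,\qquad\bar\xi=\xi^\ell/a_0,\qquad\bar w=(\bar\xi-1)w,\qquad\bar w_\nu=(\bar\xi-1)w_\nu,\\
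\bar v_i=(u_i-b_i)v_i,\qquad\bar u_i=(u_i-\xi\bar v_i)/s_i.
\end{gather*}
The point $x_\theta$ has first coordinate $\theta$, and $\xi=1$, $w=w_\nu=0$, $u_i=1$, $v_i=0$.

Along a backward orbit of $x_\theta$, the coordinates $w(n)$, $w_\nu(n)$ are nonzero for $n\ge1$, and their ratios $a_\nu$ do not depend on $n\ge1$. As $\xi(0)=1$, the equations for $w(0)$ and $w_\nu(0)$ place no condition on $w(1)$ and $w_\nu(1)$. The equations for the coordinates $\xi,u_i,v_i$ read
\begin{equation}\label{rec}
\begin{gathered}
\xi(n)^\ell=a_0\,\xi(n-1),\\
u_i(n)=s_i\,u_i(n-1)+\xi(n)\,v_i(n-1),\qquad(u_i(n)-b_i)\,v_i(n)=v_i(n-1).
\end{gathered}
\end{equation}
Put $\lambda_i=\lambda(s_i,b_i)$. By induction on $n$ they imply
\begin{equation}\label{before}
u_i(n)=s_i^n\quad\text{for }n\le\lambda_i,\qquad v_i(n)=0\quad\text{for }n<\lambda_i.
\end{equation}
If $(i,j)\in\Lambda$ and $\lambda_j<\lambda_i$, then \eqref{deadline} fails at $n=\lambda_j$. So a backward orbit gives a solution of the system.

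Conversely, let $a_1,\ldots,a_r$ be a solution. Choose a finitely generated field $K_0\subset K$ with more than $|\Lambda|+1$ elements which contains $\theta$, the $a_\nu$ and the $\ell$-th roots of unity. Choose $a_0\in K_0$ which is not an $\ell$-th power in $K_0$. This is possible: if $K_0$ is finite then $\ell$ divides $|K_0^\times|$, and otherwise $K_0$ has a discrete valuation. Choose the $\xi(n)$ according to \eqref{rec} and put $K_n=K_0(\xi(n))\supset K_{n-1}$.

We claim that $[K_n:K_{n-1}]=\ell$ for all $n\ge1$. Indeed, suppose that $a_0\xi(n-1)$ is not an $\ell$-th power in $K_{n-1}$, as is the case for $n=1$. Then $[K_n:K_{n-1}]=\ell$. The norm of $a_0\xi(n)$ is $a_0^\ell\cdot a_0\xi(n-1)$, so $a_0\xi(n)$ is not an $\ell$-th power in $K_n$. This proves the claim. In particular $\xi(n)\ne1$ for $n\ge1$. We put $w(1)=1$ and $w_\nu(1)=a_\nu$, and obtain $w(n+1)$, $w_\nu(n+1)$ from $w(n)$, $w_\nu(n)$ by dividing by $\xi(n)-1$.

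We now define $u_i(n),v_i(n)\in K_n$ by induction on $n$, with $v_i(n)\ne0$ exactly when $n\ge\lambda_i$. The $u_i(n)$ are given by \eqref{rec}. There are three cases for $v_i(n)$. In each we check \eqref{deadline} for all $j$ with $(i,j)\in\Lambda$.

If $n<\lambda_i$, put $v_i(n)=0$. Then $n<\lambda_j$, so $u_j(n)=s_j^n\ne b_j$.

If $n=\lambda_i$, then $u_i(n)=b_i$ and $v_i(n-1)=0$, so \eqref{rec} places no condition on $v_i(n)$. Choose it in $K_0^\times$, avoiding the at most $|\Lambda|$ values excluded by \eqref{deadline}.

If $n>\lambda_i$, then $v_i(n-1)\ne0$. By \eqref{rec} we can write $u_i(n)-b_i=f_i(\xi(n))$ and $u_j(n)-b_j=f_j(\xi(n))$, where $f_i,f_j$ are polynomials over $K_{n-1}$ of degree at most $1$, and $\deg f_i=1$. So $u_i(n)\ne b_i$, and \eqref{rec} defines $v_i(n)\ne0$. If \eqref{deadline} failed, $\xi(n)$ would be a root of $f_if_j+v_i(n-1)$. This polynomial is nonzero, since $f_i$ does not divide a nonzero constant, and its degree is at most $2<\ell$. That contradicts the claim.
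\end{proof}

\begin{prop}\label{dioph}
Let $W$ be a recursively enumerable set of positive integers. There is a system with the following properties, for all $\theta\in\bar\F_p^\times$.
\begin{itemize}
\item[i)] It is solvable over $\bar\F_p$ at $\theta$ if and only if the order of $\theta$ lies in $W$.
\item[ii)] It is solvable at $\theta$ over every algebraically closed field $K\supsetneq\bar\F_p$.
\end{itemize}
\end{prop}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite[Theorem~8.1]{D}, there is a polynomial equation in $d,y_1,\ldots,y_N$, with integer coefficients, which has a solution in positive integers $y_1,\ldots,y_N$ exactly when $d\in W$. Put
$$f(n)=(pn+1)(pn+p+1).$$
The two factors are prime to $p$ and to each other. The relation $n''=nn'$ is equivalent to
$$f(n+n')+p+1=f(n)+f(n')+2p^2n''.$$
Move the negative terms of the equation to the other side and introduce new variables for the products. We obtain finitely many equations $A=A'$, in which $A$ and $A'$ are terms built from $1$, $d$ and variables $y_i$ by means of $+$ and $f$, and which have a common solution in positive integers exactly when $d\in W$. Adding $y_1$ to both sides, we may suppose that each side of each equation involves one of the $y_i$.

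Let $\mathcal T$ be a finite set of terms which contains both sides of each equation, is closed under taking subterms, and contains, with $f(A)$, the terms $pA+1$ and $pA+p+1$, written as iterated sums. Our system has an unknown $\zeta$. To each $A\in\mathcal T$ we attach a monomial $b_A$, as specified below, and we put $n_A=\lambda(\zeta,b_A)$. We impose the following conditions, an equality standing for two inequalities.
\begin{itemize}
\item[1)] $n_A\le\lambda(\zeta,\zeta^{-1})$ for all $A\in\mathcal T$.
\item[2)] For the term $1$ we take $b_1=\zeta$. For $d$ and for each $y_i$, the monomial is a new unknown. We impose $n_d=\lambda(\theta,1)$.
\item[3)] For a sum we take $b_{A+A'}=b_Ab_{A'}$, and impose $n_A\le n_{A+A'}$.
\item[4)] For a term $f(A)$ we take three new unknowns $b_{f(A)},\eta,\eta'$, and impose
$$\lambda(\eta,1)=n_{pA+1},\qquad\lambda(\eta',1)=n_{pA+p+1},\qquad\lambda(\eta\eta',1)=n_{f(A)}.$$
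\item[5)] $n_A=n_{A'}$ for each of the equations $A=A'$.
\end{itemize}

Consider a solution over $\bar\F_p$. Then $\zeta$ has a finite order $o\ge2$, and 1) says that $1\le n_A\le o-1$. So $n_{A+A'}$ is either $n_A+n_{A'}$ or $n_A+n_{A'}-o$, and 3) excludes the second value. In 4), the orders of $\eta$ and $\eta'$ are therefore the coprime numbers $pn_A+1$ and $pn_A+p+1$. Hence $n_{f(A)}=f(n_A)$. By induction, $n_A$ is the value of $A$ when $d$ is the order of $\theta$ and $y_i=n_{y_i}$. By 5), the order of $\theta$ lies in $W$.

Conversely, suppose that the order $d$ of $\theta$ lies in $W$, and choose a solution of the equations. Let $[A]$ be the value of $A$. Take $\zeta\in\bar\F_p^\times$ of order larger than all the $[A]$, put $b_A=\zeta^{[A]}$, and in 4) take $\eta,\eta'$ of orders $p[A]+1$ and $p[A]+p+1$. This solves the system and proves i).

For ii), take $\zeta$ transcendental over $\F_p$. For the terms which involve no $y_i$, choose the unknowns as in the previous paragraph. For the other terms, set each new unknown $b_A$ equal to $1+\zeta$, and in 4) take $\eta=\eta'=\zeta$. If $A$ involves some $y_i$, then $b_A=\zeta^j(1+\zeta)^{j'}$ with $j'\ge1$, so $n_A=\infty$. Also $\lambda(\zeta,\zeta^{-1})=\infty$. So all the conditions hold.
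\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{race} to the system of Proposition~\ref{dioph}, and Theorem~\ref{real} to the resulting map $\varphi$. Put $E_\theta=E_{x_\theta}$. As $U$ and $\varphi$ are defined over $\F_p$, the substitution $x(n)=x_n^{q^n}$ identifies the sequences of Theorem~\ref{real}~iii) with the backward orbits of $\varphi$. So $E_\theta\otimes_kK$ admits a stratification if and only if the system is solvable over $K$ at $\theta$.
\end{proof}

\begin{cor}\label{cor}
Let $p$ be any prime.
\begin{itemize}
\item[i)] There is a smooth projective surface over $\bar\F_p$ on which no algorithm decides whether a given $\mu$-stable bundle of rank $3$ admits a stratification.
\item[ii)] On this surface there is a $\mu$-stable bundle which is a pullback by $F^n$ for every $n$, but which admits no stratification.
\item[iii)] Over every algebraically closed field $k$ of characteristic $p$, there is a smooth projective surface for which the locus $M^s$ in rank $3$ is not constructible. In particular, the $\mu$-stable bundles of rank $3$ which admit a stratification are not the members of any family over a $k$-scheme of finite type.
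\end{itemize}
\end{cor}

\begin{proof}
i) Take for $W$ a recursively enumerable set of integers prime to $p$ which is not recursive. The surface and the family of Theorem~\ref{main} are defined over a finite field. Given $d$ prime to $p$, we can compute a root of unity $\theta$ of order $d$, and then a presentation of $E_\theta$. An algorithm as in i) would therefore decide membership in $W$.

ii) Take $\theta$ whose order is not in $W$. For each $n$, the finite sequences $x_\theta=x_0,x_1,\ldots,x_n$ which satisfy the conditions of Theorem~\ref{real}~iii) form a scheme of finite type over $\bar\F_p$. It is nonempty by Theorem~\ref{main}~ii), so it has a point over $\bar\F_p$. For this point $E_\theta\cong F^{ne*}E_{x_n}$.

iii) Use the system without unknowns $\lambda(\theta^\ell,\theta)\le\lambda(\theta,1)$. It fails exactly when $\theta$ is a root of unity of order divisible by $\ell$. By Proposition~\ref{race} and Theorem~\ref{real}, we obtain a morphism $\G_m\to M$ for which the preimage of $M^s$ in $k^\times$ is infinite and has infinite complement. So $M^s$ is not constructible. The last assertion follows from Chevalley's theorem.
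\end{proof}

\section{Remarks and open questions}

\subsection{} Nothing of this kind happens in rank $1$. A line bundle admits a stratification if and only if it lies in $\Pic^\tau(X)$ and its class in the finite group $\Pic^\tau(X)/\Pic^0(X)$ has order prime to $p$. We used rank $3$ for the commutator identity in Lemma~\ref{word}, and we do not know whether Theorem~\ref{main} holds in rank $2$.

\subsection{} We do not know whether $M^s$ is constructible when $X$ is a curve, so an analogue of Weil's criterion is not excluded. The bundles $E(\gamma)$ live on a curve, but Proposition~\ref{descent} controls only their equivariant stratifications. The surface serves to make equivariance automatic.

\subsection{} Over an uncountable algebraically closed field, a point has a backward orbit as soon as it has finite ones of every length. So the mechanism of section~4 does not apply there. We do not know whether one can decide, for a bundle defined over $\bar\F_p$, if it admits a stratification over some extension field.

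\subsection{} Theorem~\ref{real} describes the stratified bundles with a given underlying bundle, and not the whole category of stratified bundles on $X$. In particular it does not settle whether an arbitrary morphism of smooth projective varieties which induces an isomorphism on \'etale fundamental groups induces an equivalence on stratified bundles. For surjective morphisms this is proved in \cite{SZ} and \cite{L2}. We have not been able to decide the general case.

\end{document}
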